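# An explicit tight confoliation violating the Thurston–Bennequin inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogel disproved a conjecture of Eliashberg and Thurston by constructing a tight confoliation on $T^3$ that violates the Thurston–Bennequin inequalities. We give a short proof of his theorem. The confoliation is defined by one formula. It has a torus leaf whose complement embeds explicitly in the standard contact $3$-sphere, so its tightness follows directly from Bennequin's theorem. The same method shows that every even class in $H^2(T^3;\mathbb Z)$ is the Euler class of a tight confoliation.

## 1. Introduction

Manifolds, surfaces and plane fields are smooth and oriented. A *confoliation* on a $3$-manifold is a plane field $\xi=\ker\alpha$ with $\alpha\wedge d\alpha\ge 0$.

Call an embedded disc $D$ a *test disc* if $\partial D$ is tangent to $\xi$ and $TD$ is transverse to $\xi$ along $\partial D$. Following Eliashberg and Thurston [ET], we say that $\xi$ is *tight* if for every test disc $D$ there is an embedded disc $D'$ tangent to $\xi$ with
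$$\partial D'=\partial D,\qquad e(\xi)[D\cup D']=0 .$$
For a contact structure this means that there are no test discs.

The *Thurston–Bennequin inequalities* for a connected embedded surface $F$ are
$$|e(\xi)[F]|\le-\chi(F)\qquad\text{if $F$ is closed and not a sphere,}\tag{TB1}$$
$$\operatorname{sl}(\partial F,F)\le-\chi(F)\qquad\text{if $\partial F\neq\emptyset$ is positively transverse to $\xi$.}\tag{TB2}$$
The self-linking number $\operatorname{sl}(\partial F,F)$ is minus the Euler number of $\xi|_F$ relative to a nonzero section of $\xi\cap TF$ along $\partial F$.

These inequalities hold for tight contact structures [El] and for Reebless foliations [Th]. Eliashberg and Thurston conjectured that they hold for all tight confoliations [ET, Conjecture 3.4.5]. The main result of Vogel's paper [V] is the following counterexample.

**Theorem 1** (Vogel [V, §4]). *There is a smooth tight confoliation $\xi$ on $T^3$ with the following properties.*

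1. *Some embedded torus $F$ has $e(\xi)[F]=-4$. Thus (TB1) fails.*
2. *Some embedded once-punctured torus $F_0$ with positively transverse boundary has $\operatorname{sl}(\partial F_0,F_0)=3$. Thus (TB2) fails.*
3. *The plane field $\xi$ is a $C^\infty$-limit of positive contact structures, and every contact structure sufficiently $C^0$-close to $\xi$ is overtwisted. Thus tightness is not an open condition.*

Vogel also notes that infinitely many classes in $H^2(T^3;\mathbb Z)$ are Euler classes of tight confoliations. His paper contains separate positive results, on balls and on overtwisted stars, which we neither use nor reprove.

### The known proof

The only proof of Theorem 1 that I know of is Vogel's. See [Bo, §4] for a later discussion of the result. The proof has three parts.

- A tight contact structure on $T^2\times[0,1]$ with nonzero relative Euler class is taken from the Giroux–Honda classification [Gi, H]. It is made integrable near the boundary, and tightness of the remaining contact region is extracted from the proof of Giroux's theorem.
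- Two regions foliated by cylinders spiralling to a torus leaf are attached, and the ends are glued.
- The boundary of a test disc may run in and out of the foliated regions. It is moved into the contact region by an inductive construction of Legendrian isotopies, each subject to an area constraint.

### What is new

We keep Vogel's idea of closing up a tight thickened torus along an incompressible torus leaf, and make two changes.

First, we create the leaf by a *diffeomorphism* of the open thickened torus. This is the infinite shear familiar from Reeb's turbulization of foliations. It leaves the contact structure unchanged up to isomorphism and creates no foliated region besides the leaf. No Legendrian curve can enter the leaf from outside, so no Legendrian isotopies are needed.

Second, we obtain the thickened torus from a linear change of coordinates in $\mathbb R^4$, as the complement of two great circles in the standard contact sphere. This removes the classification theorem. (The relation between Hopf links and tight thickened tori is well known; see for example [GO].)

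Apart from Darboux's theorem, the counterexample then uses just one result of contact topology.

**Bennequin's theorem** [Be]. *Let $\Lambda=\operatorname{Im}(\bar w_1\,dw_1+\bar w_2\,dw_2)$. The standard contact structure $\ker\Lambda$ on $S^3\subset\mathbb C^2$ has no test disc. Equivalently, it has no Legendrian unknot with Thurston–Bennequin invariant $0$.*

Section 2 contains the whole counterexample. Section 3 proves part (3) directly, without the Eliashberg–Thurston approximation theorem. Section 4 proves the following sharpening of Vogel's remark on Euler classes, which I have not found in the literature.

**Theorem 2.** *A class in $H^2(T^3;\mathbb Z)$ is the Euler class of a tight confoliation if and only if it is divisible by $2$.*

## 2. The counterexample

Let $T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $M=T^2\times\mathbb R/\mathbb Z$, with coordinates $(x,y,t)$ and orientation $dx\wedge dy\wedge dt$. Put
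$$L=\{t=0\},\qquad N=M\setminus L=T^2\times(0,1),\qquad \theta=y-x .$$
For $0\le t\le1$ define
$$p=(1-t)\,(1-t+2t\cos\theta),\qquad q=t\,\bigl(t+2(1-t)\cos\theta\bigr),\qquad u=p+q,$$
$$\lambda=p\,dx+q\,dy+2\sin\theta\,dt .$$
Let $\rho(t)=e^{-1/(t(1-t))}$, with $\rho(0)=\rho(1)=0$. Our plane field is
$$\boxed{\ \xi=\ker\alpha,\qquad \alpha=u\,dt+\rho(t)\,\lambda .\ }$$

### Step 1. $(N,\xi)$ embeds in the standard contact sphere

Put
$$z=\bigl((1-t)e^{ix},\ te^{iy}\bigr),\qquad w=\bigl(\sqrt3\,(z_1+z_2),\ \bar z_1-\bar z_2\bigr).$$
The map $z$ identifies $N$ with an open subset of the sphere of rays in $\mathbb C^2$, and $z\mapsto w$ is a real linear isomorphism. Hence $\Phi=w/|w|$ is an embedding $N\to S^3$. We compute
$$
\begin{aligned}
\tfrac12\,w^*\Lambda
&=\operatorname{Im}(\bar z_1\,dz_1+\bar z_2\,dz_2)+2\operatorname{Im}(\bar z_1\,dz_2+\bar z_2\,dz_1)\\
&=(1-t)^2dx+t^2dy+2t(1-t)\cos\theta\,(dx+dy)+2\sin\theta\,dt\\
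&=\lambda .
\end{aligned}
$$
Thus $\Phi^*\Lambda=2\lambda/|w|^2$, and $\lambda$ is a contact form on $N$. It is positive, since $\lambda\wedge d\lambda=6t(1-t)\,dx\wedge dy\wedge dt$.

Choose $\varphi:(0,1)\to\mathbb R$ with $\varphi'=1/\rho$. The shear
$$\sigma(x,y,t)=\bigl(x+\varphi(t),\ y+\varphi(t),\ t\bigr)\tag{1}$$
is an orientation-preserving diffeomorphism of $N$. It preserves $\theta$ and $t$, so
$$\sigma^*\lambda=\lambda+u\,\varphi'\,dt=\alpha/\rho .\tag{2}$$
Therefore $\xi|_N$ is a positive contact structure, and $\Phi\circ\sigma$ embeds it in $(S^3,\ker\Lambda)$. By Bennequin's theorem, $(N,\xi)$ contains no test disc.

### Step 2. $\xi$ is a smooth confoliation with leaf $L$

We have $u=1$ at $t=0$ and at $t=1$. So near $L$ the plane field is the kernel of
$$dt+(\rho/u)\,\lambda .\tag{3}$$
The second term vanishes to infinite order on both sides of $L$. Hence $\xi$ is smooth on $M$ and tangent to $L$. It is a confoliation by Step 1 and continuity.

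### Step 3. $\xi$ is tight

Let $D\subset M$ be a test disc with boundary $\gamma$. Near $L$, regard $t$ as a real coordinate vanishing on $L$. Since $\gamma$ is tangent to $\xi$, formula (3) gives $|\dot t|\le c|t|$ along $\gamma$ near $L$, for some constant $c$. By Gronwall's inequality, $\gamma$ either lies in $L$ or is disjoint from $L$.

Suppose that $\gamma$ is disjoint from $L$. Lift $D$ to an embedded disc $\widetilde D\subset T^2\times\mathbb R$ whose boundary lies in $T^2\times(\delta,1-\delta)$ for some $\delta>0$. Choose a diffeomorphism $h:\mathbb R\to(0,1)$ that is the identity on $[\delta,1-\delta]$. Then $(\mathrm{id}\times h)(\widetilde D)$ is an embedded disc in $N$ that agrees with $D$ near its boundary. It is therefore a test disc in $N$, contradicting Step 1.

So $\gamma\subset L$. Since $\pi_1(L)\to\pi_1(M)$ is injective, the simple closed curve $\gamma$ bounds an embedded disc $D'\subset L$. This disc is tangent to $\xi$. Finally, $e(\xi)[D\cup D']=0$ because $\pi_2(M)=0$. Hence $\xi$ is tight.

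### Step 4. The inequalities fail

Let $G:M\to S^2$ be the normalized coefficient vector of $\alpha$ in the basis $dx,dy,dt$. Then $\xi\cong G^*TS^2$, so $e(\xi)$ is Poincaré dual to twice the preimage of a regular value of $G$.

We find the preimage of $(0,0,-1)$. It misses $L$, where $G=(0,0,1)$. On $N$, the equations $p=q=0$ read
$$1-t+2t\cos\theta=0,\qquad t+2(1-t)\cos\theta=0 .$$
Adding them gives $\cos\theta=-\frac12$, and then $t=\frac12$. At these points $u=0$ and $\alpha=2\rho\sin\theta\,dt$. So the preimage is the single circle
$$C=\{t=\tfrac12,\ y-x=-\tfrac{2\pi}3\}.$$
Along $C$, the forms $dp=-dt+\frac{\sqrt3}{4}d\theta$ and $dq=dt+\frac{\sqrt3}{4}d\theta$ are independent. Hence the value is regular, and $e(\xi)$ is dual to $2[C]=\pm(2,2,0)$.

The torus $F=\{x+y=0\}$ meets $C$ transversely in two points of the same sign. With the appropriate orientation of $F$ we get $e(\xi)[F]=-4$. This proves part (1).

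For part (2), take a Darboux chart in $N$ with contact form $dZ+r^2d\psi$ in cylindrical coordinates. A small disc $\Delta=\{Z=0,\ r\le r_0\}$ has positively transverse boundary, and $\operatorname{sl}(\partial\Delta,\Delta)=-1$. Any two oriented embedded discs in $M$ are ambient isotopic, so we may isotope $F$ to contain $\Delta$ with the reversed orientation. Then $F_0=F\setminus\operatorname{int}\Delta$ has oriented boundary $\partial\Delta$, and $[F]=[F_0-\Delta]$. Hence
$$\operatorname{sl}(\partial F_0,F_0)=\operatorname{sl}(\partial\Delta,\Delta)-e(\xi)[F]=3>1=-\chi(F_0).\qquad\blacksquare$$

## 3. Nearby contact structures

We prove part (3) of Theorem 1. A contact structure that is $C^0$-close to $\xi$ is homotopic to $\xi$, so it violates (TB1) on $F$. Tight contact structures satisfy (TB1) by Eliashberg's theorem [El], so it is overtwisted.

It remains to construct $C^\infty$-approximations. Use the coordinate $t\in[-\tau,\tau]$ on a neighbourhood of $L$ where $u>0$. For $t\ne0$, write
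$$\mu=\lambda/u=dx+A\,d\theta+B\,dt,\qquad A=q/u,\quad B=2\sin\theta/u .$$
For any form of this shape, with $A$ and $B$ functions of $(\theta,t)$, the positive contact condition is the linear inequality
$$\partial_\theta B-\partial_tA>0 .$$

Our $A$ and $B$ satisfy this inequality for $t\neq0$ and are smooth up to $t=0$ from each side. As $t$ increases through $0$, the function $A$ jumps *down* from $1$ to $0$. The jump contributes a positive Dirac mass to $\partial_\theta B-\partial_tA$. So convolving $A$ and $B$ in $t$ with a standard nonnegative mollifier supported in $[-\delta,\delta]$ gives a smooth positive contact form near $L$.

Patch this form to $\mu$ on $\tau/3\le|t|\le2\tau/3$ using a fixed cutoff function of $t$. On that region the convolutions converge smoothly to $\mu$. Hence the resulting form $\mu_\delta$ is a positive contact form for small $\delta$.

For $\varepsilon>0$, define a plane field $\xi_{\delta,\varepsilon}$ as the kernel of
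$$dt+(\rho+\varepsilon)\,\mu_\delta\quad\text{on }\{|t|<\tau\},\qquad u\,dt+(\rho+\varepsilon)\,\lambda\quad\text{off }\{|t|\le2\tau/3\}.$$
The two kernels agree on the overlap. As in (2), these forms are locally $\rho+\varepsilon$ times the pullbacks of $\mu_\delta$ and $\lambda$ by a shear (1) with $\varphi'=1/(\rho+\varepsilon)$. So $\xi_{\delta,\varepsilon}$ is a positive contact structure on $M$.

We claim that $\rho\mu_\delta\to\rho\mu$ in every $C^j$-norm as $\delta\to0$.

- On $|t|>\delta$, the convolution sees only one side of $L$. So $\mu_\delta-\mu$ is $O(\delta)$ in $C^j$.
- On $|t|\le\delta$, the $C^j$-norm of $\mu_\delta$ is $O(\delta^{-j})$, while those of $\rho$ and $\rho\mu$ are $O(\delta^m)$ for every $m$.

This proves the claim. Choosing first $\delta$ and then $\varepsilon$ small makes $\xi_{\delta,\varepsilon}$ arbitrarily $C^\infty$-close to $\xi$. This completes the proof of Theorem 1. $\blacksquare$

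## 4. All even classes

We prove Theorem 2. The Gauss map argument of Step 4 shows that every oriented plane field on $T^3$ has even Euler class.

For the converse, note that $\mathrm{SL}_3(\mathbb Z)$ acts transitively on primitive classes. So it suffices to find, for each $k\ge0$, a tight confoliation whose Euler class is $2k$ times a primitive class. Either orientation of $T^3$ will do, since $T^3$ has an orientation-reversing diffeomorphism.

We use two standard local facts about transverse links [Ge, Et].

- A transverse knot can be stabilized inside a small ball. This preserves the smooth link type and lowers the self-linking number by $2$.
- Two positive contact structures that are positively transverse to the same oriented link agree near that link after an isotopy fixing it.

**Construction.** Take two Hopf fibres $K_0,K_1$ in the standard contact sphere, and stabilize $K_0$ a total of $k$ times. The result is a positive Hopf link with
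$$\operatorname{sl}(K_0)=-1-2k,\qquad \operatorname{sl}(K_1)=-1 .$$
Give $S^3$ the coordinates $(x,y,t)$ defined by $z/|z|$, with $z$ as in Step 1. After an ambient isotopy we have $K_0=\{t=0\}$ and $K_1=\{t=1\}$, oriented by $x$ and $y$ respectively. By the second fact, we may also assume that the transported contact structure $\eta$ is defined near both circles by the standard form
$$\lambda_0=(1-t)^2dx+t^2dy .$$
Fix $\delta>0$ such that this holds for $t<2\delta$ and for $t>1-2\delta$.

Choose $\varphi:(0,1)\to\mathbb R$ with $\varphi=0$ on $[\delta,1-\delta]$ and $\varphi'=1/\rho$ near $0$ and $1$. Let $\xi_k=\sigma^*\eta$ on $N$, with $\sigma$ as in (1). Near the ends of $N$, this is the kernel of
$$\bigl((1-t)^2+t^2\bigr)\,dt+\rho\,\lambda_0 .$$
By construction, $(N,\xi_k)$ embeds in the standard sphere. So Steps 2 and 3 apply unchanged, and $\xi_k$ extends to a tight confoliation on $M$, oriented now by $\eta$.

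**The Euler class.** On the neighbourhood $U=M\setminus\bigl(T^2\times(\delta,1-\delta)\bigr)$ of $L$, the plane field $\xi_k$ is $T^2$-invariant. Its section $\partial_t$ along $\partial U$ therefore extends to a nowhere zero invariant section over $U$. It follows that $e(\xi_k)[L]=0$. It also follows that the value of $e(\xi_k)$ on the torus $\{y=0\}$ is the Euler number of $\eta$, relative to $\partial_t$, on the annulus
$$R=\{y=0,\ \delta\le t\le1-\delta\}.$$

In $S^3$, adding the cap $\{y=0,\ t\ge1-\delta\}$ to $R$ gives a disc $\Sigma$. Orient it so that its boundary is positively transverse. This boundary is transversely isotopic to $K_0$, so the Euler number of $\eta|_\Sigma$ relative to $\partial_t$ is $-\operatorname{sl}(K_0)=2k+1$.

On the cap, the radial section $(1-t)\partial_t$ of $\eta$ has a single zero. Its index is $+1$, because $K_1$ crosses $\Sigma$ positively there. So $R$ contributes $2k$.

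The same argument for the torus $\{x=0\}$ gives $-\operatorname{sl}(K_1)-1=0$. Thus $e(\xi_k)$ takes the values $0$, $2k$ and $0$ on the three coordinate tori, and it is $2k$ times a primitive class. $\blacksquare$
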